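\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Multiplicity-free tensor products\\ of representations of $\GL_n(\F_q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The pairs of irreducible characters with multiplicity-free product were classified by Stembridge for $\GL_n(\C)$ and by Bessenrodt and Bowman for the symmetric groups. In this paper we solve the same problem for $\GL_n(\F_q)$, for every $n$ and every $q\geq 4$.

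Apart from products with a linear character and exceptions for $n=2,4,6$, there are two families: a Weil character times a Speh character, and the product of two Speh characters attached to cuspidal characters of $\GL_2(\F_q)$. We decompose both explicitly. The proof combines the root systems of quivers of type $D$ with a converse of Gelfand's trick, which allows us to examine the two factors separately.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to decide when the tensor product of two irreducible complex representations of $G_n=\GL_n(\F_q)$ is multiplicity-free.

\subsection{Review on multiplicity-free products}

For $\GL_n(\C)$ this question was answered by Stembridge \cite{St}. For the symmetric groups, a list was conjectured by Bessenrodt in 1999 and shown to be complete by Bessenrodt and Bowman \cite{BB}.

The characters of $G_n$ were found by Green \cite{Gr}. Their products have been decomposed for $n=2$ and studied for $n=3$, see \cite{AP,APS}. Ganguly, Paul, Prasad, Raghavan and Velmurugan \cite[Theorem 5.13]{GPPRV} showed that some product has a repeated constituent whenever $n\geq2$ and $(n,q)\neq(2,2)$.

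For arbitrary $n$, Hausel, Letellier and Rodriguez-Villegas \cite{HLR} identified the multiplicities of generic tuples of split semisimple characters with Kac polynomials of star-shaped quivers. Letellier treated all generic tuples \cite{L1} and tuples of unipotent characters \cite{L2}, and Scognamiglio \cite{Sc} treated all tuples of split semisimple characters. These results do not determine the multiplicity-free products, since this requires control of every constituent, generic or not. Moreover, as we will see, for $n\geq3$ and $q\geq4$ a multiplicity-free product of non-linear characters always has a non-split factor. To our knowledge, no classification for general $n$ was known for any $q$.

\subsection{Speh and Weil characters}

The irreducible characters $\chi_\lambda$ of $G_n$ are indexed by functions $\lambda$ which attach a partition $\lambda(f)$ to each cuspidal character $f$ of each group $G_{d(f)}$, in such a way that
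\[
\|\lambda\|:=\sum_f d(f)\,|\lambda(f)|=n,
\]
see \S\ref{characters}. By a \emph{row} of $\lambda$ we mean a non-zero row of one of the $\lambda(f)$. Its \emph{type} is $d(f)$. The linear characters are those with a single row, of type $1$. A \emph{twist} of a character is its product with a linear one.

\begin{definition}
The character $\chi_\lambda$ is a \emph{Speh character of type $d$} if $\lambda$ has a single row, of type $d\geq2$. We denote it by $S_{f,m}$ when $\lambda(f)=(m)$.

It is a \emph{two-row character of shape $(a,k)$} if $\lambda$ has exactly two rows, both of type $1$, of lengths $a\geq k\geq1$. Such a character is \emph{rectangular} if it is a twist of the unipotent character $\chi_{(k,k)}$. It is a \emph{Weil character} if $k=1$.
\end{definition}

Thus, for $n\geq2$, cuspidal characters are Speh characters. The Weil characters are the twists of the non-trivial constituents of the permutation character on $\F_q^n$. Our main result is the following.

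\begin{theorem}\label{main}
Let $q\geq4$ and let $\chi,\psi$ be non-linear irreducible characters of $\GL_n(\F_q)$. The product $\chi\psi$ is multiplicity-free if and only if, up to exchanging $\chi$ and $\psi$, one of the following holds:
\begin{enumerate}
\item $\chi$ is a Weil character and $\psi$ is a Speh character;
\item $\chi$ and $\psi$ are Speh characters of type $2$;
\item $n\in\{4,6\}$, $\chi$ is rectangular and $\psi$ is a Speh character of type $2$;
\item $n=2$ and $\chi,\psi$ are twists of the Steinberg character.
\end{enumerate}
The products in this list are multiplicity-free for every $q$.
\end{theorem}

In particular, for $n\geq3$ and $q\geq4$, the only non-linear irreducible characters with multiplicity-free square are the Speh characters of type $2$. The products in the first two families are decomposed in Lemma \ref{weil} and Theorem \ref{spehspeh}.

\subsection{Quivers and transposition}

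Two-row characters and Speh characters of type $2$ lead to star-shaped quivers of Dynkin type $D$. In \S\ref{typeD} we express the multiplicities of their products through the trace of an operator on a polynomial ring, whose generators come from the roots of these quivers (Proposition \ref{formula}). For triples of split semisimple characters this is a case of the main theorem of \cite{Sc}, and for unipotent ones it is contained in \cite{L2}. In the non-split case some terms cancel, and this cancellation produces cases (2) and (3).

The other products are treated in \S\ref{transposition}, without computing their multiplicities. If $V\otimes V'$ is multiplicity-free, then transposition acts trivially on $\End_{G_n}(V\otimes V')$. This is a converse of Gelfand's trick; for permutation representations, converses of this kind go back to Mackey and to Kawanaka and Matsuyama, see \cite{KM}. It follows that no irreducible representation can occur antisymmetrically in $\End(V)$ and symmetrically in $\End(V')$. We exhibit a single representation which occurs symmetrically for all non-linear characters, and antisymmetrically for all those which are neither Speh nor two-row.

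\subsection{Final questions}

We do not obtain the classification for $q=2,3$. The hypothesis $q\geq4$ is used only in Propositions \ref{reduction} and \ref{degree}. For $q=2$ the list is certainly longer: the products of the two cuspidal characters of $\GL_3(\F_2)$, which have degree $3$, are multiplicity-free. It would also be interesting to know the corresponding lists for the finite special linear and unitary groups.

\section{Preliminaries}

We use the notation of \cite{Mac} for symmetric functions.

\subsection{Characters of $\GL_n(\F_q)$}\label{characters}

Let $\Gamma_d$ be the character group of $\F_{q^d}^*$, and let $\Gamma$ be the union of the $\Gamma_d$ along the norm maps. Put $F\xi=\xi^q$, so that $\Gamma_d$ is the group of fixed points of $F^d$. The cuspidal characters of $G_d$ correspond to the $F$-orbits $f\subseteq\Gamma$ of cardinality $d(f)=d$.

Under Harish-Chandra induction, the characters $\chi_\lambda$ multiply like the products of Schur functions $\prod_f s_{\lambda(f)}$. We label them so that one-column partitions give the characters with a Whittaker model. In particular, the row $(n)$ at $\alpha\in\Gamma_1$ gives $\alpha\circ\det$. For an ordinary partition $\kappa$, we write $\chi_\kappa$ for the unipotent character. The central character of $\chi_\lambda$ is denoted by $\omega_\lambda$.

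By a \emph{graded space} we mean a finite-dimensional complex vector space $X=\bigoplus_{\xi\in\Gamma}X_\xi$ with an automorphism $g$ such that $gX_\xi=X_{F\xi}$. For an orbit $f$ of cardinality $d$ and $\xi\in f$, let $x_f$ be the list of eigenvalues of $(-1)^{d-1}g^d$ on $X_\xi$. We treat these eigenvalues as indeterminates, and put
\[
s_\lambda(x)=\prod_f s_{\lambda(f)}(x_f),\qquad
\pi^X_m(a)=\sum_{\xi\in\Gamma_m}\xi(a)\tr(g^m\,|\,X_\xi)\quad(a\in\F_{q^m}^*).
\]
In the last sum $\xi$ is regarded as a character of $\F_{q^m}^*$. For a Frobenius orbit $O\subseteq\overline{\F}_q^{\,*}$ of cardinality $d$, let $X_O$ be the specialization of symmetric functions $p_r\mapsto\pi^X_{rd}(a)$, where $a\in O$.

Let $\widetilde H_\kappa(x;t)=\sum_\rho z_\rho^{-1}Q^\kappa_\rho(t)p_\rho(x)$, where the $Q^\kappa_\rho$ are the Green polynomials. Green's character formula (\cite{Gr}, \cite[Chapter IV]{Mac}) can be stated as follows. If $w\in G_n$ has Jordan type $\kappa_O$ at each orbit $O$ of eigenvalues, then
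\begin{equation}\label{green}
\sum_{\|\lambda\|=n}s_\lambda(x)\chi_\lambda(w)=\prod_O\widetilde H_{\kappa_O}(X_O;q^{|O|}).
\end{equation}

\subsection{Kac polynomials of star-shaped quivers}

Let $a_\kappa(q)$ be the order of the centralizer of a unipotent element of type $\kappa$, and put
\[
\Omega(x,y,z;t)=\sum_\kappa\frac{\widetilde H_\kappa(x;t)\widetilde H_\kappa(y;t)\widetilde H_\kappa(z;t)}{a_\kappa(t)}.
\]
By \cite[Theorem 1.4.1 and \S3.2]{HLR},
\begin{equation}\label{hlr}
\log\Omega=\sum_{r\geq1}\frac{\mathbb H(x^r,y^r,z^r;t^r)}{r(t^r-1)},\qquad
\mathbb H=\sum A_{\lambda,\mu,\nu}(t)\,m_\lambda(x)m_\mu(y)m_\nu(z).
\end{equation}
Here $\lambda,\mu,\nu$ run over the partitions of a common integer $n\geq1$, and $A_{\lambda,\mu,\nu}$ is a Kac polynomial of the star-shaped quiver with three legs. The dimension vector is $n$ at the centre, and decreases along the legs by the parts of $\lambda$, $\mu$ and $\nu$.

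If $\lambda$ and $\mu$ have at most two parts, the quiver is of Dynkin type $A$ or $D$. By Gabriel's theorem, $A_{\lambda,\mu,\nu}$ is $1$ for a root and $0$ otherwise. We get a root exactly when the three partitions are all $(1)$ or all $(1,1)$. Hence, if $x$ and $y$ consist of two variables each,
\begin{equation}\label{roots}
\mathbb H=p_1(x)p_1(y)p_1(z)+e_2(x)e_2(y)e_2(z).
\end{equation}

\subsection{Restriction to the mirabolic subgroup}

Write $\nu\preceq\lambda$ if each $\nu(f)$ is obtained from $\lambda(f)$ by removing at most one box from each row. Write $\nu\prec\lambda$ if moreover $\nu\neq\lambda$.

Let $M_n=G_{n-1}\ltimes N$ be the group of invertible matrices with last row $(0,\dots,0,1)$, where $N=\{1+\sum_{i<n}t_iE_{in}\}$. Fix a non-trivial character $\vartheta$ of $\F_q$, and define characters of $N$ by $\vartheta_i(u)=\vartheta(u_{in})$.

For $\|\nu\|<n$, define a representation $R_n(\nu)$ of $M_n$ as follows. If $\|\nu\|=n-1$, it is the inflation of $\chi_\nu$. Otherwise it is induced from the representation $R_{n-1}(\nu)\otimes\vartheta_{n-1}$ of $M_{n-1}N$. The $R_n(\nu)$ are the distinct irreducible representations of $M_n$, and by Zelevinsky \cite[\S13]{Z}
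\begin{equation}\label{zel}
\chi_\lambda|_{M_n}=\bigoplus_{\nu\prec\lambda}R_n(\nu),\qquad
R_n(\nu)|_{G_{n-1}}=\bigoplus_{\nu\preceq\mu,\ \|\mu\|=n-1}\chi_\mu .
\end{equation}

Let $P'=\F_q^*\times M_n$ be the parabolic subgroup of type $(n-1,1)$. For $\alpha\in\Gamma_1$, put $W_\alpha=\Ind_{P'}^{G_n}(\alpha\boxtimes1)$. Then $W_1=1+W$ with $W=\chi_{(n-1,1)}$. The Weil characters are the twists of $W$ and of the $W_\alpha$ with $\alpha\neq1$.

\begin{lemma}\label{weil}
We have
\[
\langle W_\alpha\chi_\lambda,\chi_\mu\rangle=
\begin{cases}\#\{\nu\mid\nu\prec\lambda,\ \nu\prec\mu\}&\text{if }\omega_\mu=\alpha\omega_\lambda,\\0&\text{otherwise.}\end{cases}
\]
In particular, the product of a Weil character and a Speh character is multiplicity-free.
\end{lemma}

\begin{proof}
The formula follows from Frobenius reciprocity and (\ref{zel}). If $\lambda$ has a single row, there is only one $\nu\prec\lambda$.
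\end{proof}

\section{Products attached to quivers of type $D$}\label{typeD}

In this section $q$ is arbitrary.

\subsection{A generating function for multiplicities}

Let $X,Y,Z$ be graded spaces, with eigenvalues $x,y,z$. Their exterior squares are graded by the product in $\Gamma$. The automorphism $g$ acts diagonally on
\[
\mathcal V_1=\bigoplus_{\xi,\eta}X_\xi\otimes Y_\eta\otimes Z_{\xi\eta},\qquad
\mathcal V_2=\bigoplus_{\xi,\eta}(\Lambda^2X)_\xi\otimes(\Lambda^2Y)_\eta\otimes(\Lambda^2Z)_{\xi\eta}.
\]

\begin{prop}\label{formula}
If $\dim X=\dim Y=2$, then
\begin{equation}\label{gen}
\sum_{\|\lambda\|=\|\mu\|=\|\nu\|}\langle\chi_\lambda\chi_\mu,\chi_\nu\rangle\,s_\lambda(x)s_\mu(y)s_\nu(z)=\frac{1}{\det(1-g\,|\,\mathcal V_1\oplus\mathcal V_2)}.
\end{equation}
\end{prop}

\begin{proof}
We sum over conjugacy classes and use (\ref{green}). The left-hand side becomes
\[
\prod_O\Omega(X_O,Y_O,\overline Z_O;q^{|O|}),
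\]
where the bar means that each $\xi(a)$ is replaced by $\xi(a)^{-1}$.

The specialization $X_O$ is an evaluation in two variables. Indeed, let $d=|O|$ and $a\in O$. If $X$ is supported on $\Gamma_d$, the variables are the eigenvalues of the operator acting on $X_\xi$ by $\xi(a)g^d$. Otherwise $X$ is supported on an orbit of cardinality $2$ and $d$ is odd. In this case the odd power sums vanish and $p_{2s}\mapsto2u^s$ for some $u$, so the variables are $\pm\sqrt u$. The same holds for $Y_O$, and we may apply (\ref{roots}).

Put $\epsilon^X_m(a)=\frac12\big(\pi^X_m(a)^2-\pi^X_{2m}(a)\big)$ for $a\in\F_{q^m}^*$. Collecting the terms of (\ref{hlr}) with $r|O|=m$, we find that the logarithm of the product is
\begin{equation}\label{log}
\sum_{m\geq1}\frac{1}{m(q^m-1)}\sum_{a\in\F_{q^m}^*}\Big(\pi^X_m\pi^Y_m\overline\pi^Z_m+\epsilon^X_m\epsilon^Y_m\overline\epsilon^Z_m\Big)(a).
\end{equation}
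For $\xi\in\Gamma_{2m}$, the element $\xi\cdot F^m\xi$ of $\Gamma_m$ is the restriction of $\xi$ to $\F_{q^m}^*$. Hence the coefficient of $\gamma\in\Gamma_m$ in the function $\pi^X_{2m}$ on $\F_{q^m}^*$ is the trace on $(X\otimes X)_\gamma$ of $g^m$ composed with the exchange of the factors. Its coefficient in $(\pi_m^X)^2$ is the trace of $g^m$ on the same space. Therefore $\epsilon^X_m=\pi_m^{\Lambda^2X}$, and similarly for $Y$ and $Z$.

By orthogonality of the characters of $\F_{q^m}^*$, the sum (\ref{log}) equals $\sum_m\frac1m\tr(g^m\,|\,\mathcal V_1\oplus\mathcal V_2)$, which is the logarithm of the right-hand side of (\ref{gen}).
\end{proof}

From now on $Z$ is taken large enough for the $s_\nu(z)$ under consideration to be linearly independent.

The line $\Lambda^2X\otimes\Lambda^2Y$ has some degree $c\in\Gamma_1$, and $g$ acts on it by a scalar $t$. Put $\iota(\zeta)=c\zeta^{-1}$. This involution of $\Gamma$ commutes with $F$.

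\begin{lemma}\label{factors}
The series $\det(1-g\,|\,\mathcal V_2)^{-1}$ is a product over the sets $\{o,\iota o\}$, where $o$ is an $F$-orbit. With $d=d(o)$ and $\zeta\in o$, the corresponding factor is
\begin{enumerate}
\item[(a)] $\sum_\kappa t^{d|\kappa|}s_\kappa(z_o)s_\kappa(z_{\iota o})$ if $\iota o\neq o$;
\item[(b)] $\sum_\kappa t^{d|\kappa|/2}s_\kappa(z_o)$, over the $\kappa$ with even columns, if $\iota\zeta=\zeta$;
\item[(c)] $\sum_\kappa t^{d|\kappa|/2}s_\kappa(z_o)$, over all $\kappa$, if $\iota o=o$ and $\iota\zeta\neq\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Cauchy's identity and the identities of Schur and Littlewood \cite[I.5, Examples 4 and 5]{Mac}. The latter say that, with $\Pi=\prod_{i<j}(1-z_iz_j)^{-1}$,
\begin{equation}\label{little}
\sum_{\text{even columns}}s_\kappa=\Pi,\qquad
\sum_{\text{all }\kappa}s_\kappa=\frac{\Pi}{\prod_i(1-z_i)},\qquad
\sum_{\text{even rows}}s_\kappa=\frac{\Pi}{\prod_i(1-z_i^2)}.
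\end{equation}
The space $(\Lambda^2Z)_c$ is the sum of the spaces $Z_\zeta\wedge Z_{\iota\zeta}$, which are permuted by $g$. Write $z_o=(z_i)$ and $z_{\iota o}=(z'_j)$. In cases (a) and (b), the space $Z_\zeta\wedge Z_{\iota\zeta}$ has $d$ translates. The eigenvalues of $g^d$ on it are the $z_iz'_j$ in case (a), and the $z_iz_j$ with $i<j$ in case (b).

In case (c), $d$ is even, $\iota\zeta=F^{d/2}\zeta$ and there are $d/2$ translates. Put $h=g^{d/2}$ and choose a basis of $Z_\zeta$ with $h^2v_i=-z_iv_i$. Then
\[
h(v_i\wedge hv_j)=z_j\,v_j\wedge hv_i .
\]
So $\det(1-uh)=\prod_i(1-uz_i)\prod_{i<j}(1-u^2z_iz_j)$ on $Z_\zeta\wedge Z_{\iota\zeta}$, and we take $u=t^{d/2}$.
\end{proof}

\subsection{Two Speh characters of type $2$}

\begin{theorem}\label{spehspeh}
Let $f=\{\xi,F\xi\}$ and $f'=\{\eta,F\eta\}$ be orbits of cardinality $2$, and put $\iota(\zeta)=(\xi\eta)^{q+1}\zeta^{-1}$. Let $o_1,o_2$ be the orbits of $\xi\eta$ and $\xi\cdot F\eta$. Then
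\[
S_{f,m}\,S_{f',m}=\sum_\nu\chi_\nu,
\]
where the sum is over the $\nu$ with $\|\nu\|=2m$ such that
\begin{itemize}
\item $\nu(\iota o)=\nu(o)$ for every orbit $o$;
\item $\nu(o_1)$ and $\nu(o_2)$ have even rows;
\item $\nu(o)$ has even columns for every other orbit $o$ fixed pointwise by $\iota$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $X$ and $Y$ supported on $f$ and $f'$, with $x_f=y_{f'}=1$. Then $g^2=-1$ on $X$ and on $Y$, so $t=1$, and $c=(\xi\eta)^{q+1}$. The left-hand side of (\ref{gen}) is $\sum_{m,\nu}\langle S_{f,m}S_{f',m},\chi_\nu\rangle s_\nu(z)$.

The orbits $o_1,o_2$ are distinct, since $F\xi\neq\xi$ and $F\eta\neq\eta$. On both of them $\iota=F$. The four summands of $\mathcal V_1$ form two pairs exchanged by $g$, one for each $o\in\{o_1,o_2\}$. Such a pair contributes the factor $\det(1-g^2\,|\,Z_\zeta)^{-1}$, where $\zeta\in o$.

If $d(o)=2$, this factor is $\prod_i(1+z_i)^{-1}$, and $o$ is in case (c) of Lemma \ref{factors}. If $d(o)=1$, it is $\prod_i(1-z_i^2)^{-1}$, and $o$ is in case (b). By (\ref{little}), the total factor at $o$ is in both cases the sum of the $s_\kappa(z_o)$ with even rows. Lemma \ref{factors} gives the remaining factors.
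\end{proof}

\subsection{Products with a two-row character}

\begin{prop}\label{rowspeh2}
Let $\chi$ be a two-row character of shape $(a,k)$ with $k\geq2$, and let $\psi$ be a Speh character of type $2$. Then $\chi\psi$ is multiplicity-free if and only if $\chi$ is rectangular and $k\leq3$.
\end{prop}

\begin{proof}
Let the rows of lengths $a$ and $k$ lie at $\alpha$ and $\beta\in\Gamma_1$, and let the row of $\psi$ lie at $\{\eta,F\eta\}$. Notice that $a-k$ is even. Take $X=\C^2$ with degrees $\alpha,\beta$ and $g=\diag(x_1,x_2)$, and take $Y$ as in the previous proof. Then $t=x_1x_2$. The product $\chi\psi$ is described by the coefficient in (\ref{gen}) of $x_1^ax_2^k$ if $\alpha\neq\beta$, and of $s_{(a,k)}(x_1,x_2)$ if $\alpha=\beta$.

Let $o,o'$ be the orbits of $\alpha\eta,\beta\eta$, and put $u=z_o$, $v=z_{o'}$. Both orbits have cardinality $2$, and $\iota(\alpha\eta)=\beta\cdot F\eta$. The factor of (\ref{gen}) which involves $u$ and $v$ is
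\[
R=\Big(\sum_ix_1^{2i}h_i(u)\Big)\Big(\sum_jx_2^{2j}h_j(v)\Big)R',
\]
where $R'$ is given by Lemma \ref{factors}. In the product of the other factors, the coefficient of each $s_\nu(z)$ is zero or a power of $t$. Every power of $t$ occurs, because it occurs in the factor of the orbit $\{1\}$. Hence $\chi\psi$ is multiplicity-free if and only if the coefficients of $R$ for the shapes $(a-j,k-j)$, $0\leq j\leq k$, are multiplicity-free in the Schur basis. One of these shapes is $(2b,2)$, with $b\geq1$. There are three cases.

\smallskip
\noindent(i) If $o\neq o'$, then $\alpha\neq\beta$ and $R'$ is as in (a). The coefficient of $x_1^{2b}x_2^2$ is $\big(h_b(u)+h_{b-1}(u)h_1(u)\big)h_1(v)$. It contains $s_{(b)}(u)s_{(1)}(v)$ twice.

\smallskip
\noindent(ii) If $o=o'$ and $\alpha\neq\beta$, then $\beta\cdot F\eta=\alpha\eta$ and $R'$ is as in (b). The coefficient of $x_1^{2b}x_2^2$ is $h_bh_1+h_{b-1}e_2$. It contains $s_{(b,1)}$ twice.

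\smallskip
\noindent(iii) If $\alpha=\beta$, then $R'=\sum_jt^jT_j$ with $T_j=\sum_{|\kappa|=j}s_\kappa(u)$. The coefficient of $s_{(r,s)}(x_1,x_2)$ in $R$ is
\[
D_{r,s}=C_{r,s}-C_{r+1,s-1},\qquad\text{where }\ C_{r,s}=\sum_{j\equiv s\bmod 2}h_{(r-j)/2}\,h_{(s-j)/2}\,T_j.
\]
As $T_1=h_1$ and $T_2=h_1^2$, we get $D_{2b,2}=h_{b-1}h_1^2$. If $a>k$, then $b\geq2$ and this contains $s_{(b,1)}$ twice. For $a=k$ we compute
\[
D_{0,0}=1,\qquad D_{1,1}=0,\qquad D_{2,2}=s_{(2)}+s_{(1,1)},\qquad D_{3,3}=T_3-h_2h_1=s_{(1,1,1)},
\]
\[
D_{4,4}=h_2^2+h_1^4+T_4-h_2h_1^2-h_1T_3 .
\]
The first four are multiplicity-free, whereas the coefficient of $s_{(2,2)}$ in $D_{4,4}$ is $1+2+1-1-1=2$.
\end{proof}

The next proof uses a semigroup property, analogous to the one used for Kronecker coefficients in \cite[\S2.3]{BB}.

\begin{prop}\label{rowrow}
A product $\chi_\lambda\chi_\mu$ of two-row characters is multiplicity-free if and only if $n=2$ and both factors are twists of the Steinberg character.
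\end{prop}

\begin{proof}
Take $X$ and $Y$ with the degrees of the rows of $\lambda$ and $\mu$, and take $Z$ supported on $\Gamma_1$. Then $g$ runs over the group $K=\prod_\xi\GL(X_\xi)\times\GL(Y_\xi)\times\GL(Z_\xi)$, and (\ref{gen}) is the character of $K$ on the polynomial ring $\Sym(\mathcal V_1\oplus\mathcal V_2)$. So the multiplicities in (\ref{gen}) are the dimensions of the spaces of highest weight vectors of this ring.

By Cauchy's formula, $\Sym\mathcal V_1$ contains every irreducible polynomial representation of $\prod_\zeta\GL((X\otimes Y)_\zeta)$, and hence every constituent of $X^{\otimes r}\otimes Y^{\otimes r}$. So any two dominant polynomial weights of the same size for $X$ and $Y$ are the first two components of the weight of a highest weight vector. Multiplication by this vector is injective. It is therefore enough to find $\lambda_0,\mu_0,\nu_0$ supported on $\Gamma_1$, with $\langle\chi_{\lambda_0}\chi_{\mu_0},\chi_{\nu_0}\rangle\geq2$, such that $\lambda-\lambda_0$ and $\mu-\mu_0$ take their values in partitions.

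Suppose first that the rows of one factor, say $\lambda$, lie at distinct points of $\Gamma_1$. After a twist these are $1$ and $\alpha$. Let the rows of $\mu$ lie at $\gamma$ and $\delta$, which may be equal. Define $\lambda_0,\mu_0$ by shortening each row to length one, and let $\nu_0$ have two rows of length one, at $\alpha\gamma$ and $\delta$. Lemma \ref{weil} gives a multiplicity of at least $2$, coming from the empty $\nu$ and from a single box at $\delta$.

In the other cases we may assume, after twisting, that both characters are unipotent.
\begin{itemize}
\item If neither is rectangular, take $\lambda_0=\mu_0=\nu_0=(2,1)$. Lemma \ref{weil} gives the multiplicity $3-1=2$.
\item If only $\mu$ is rectangular, then $\lambda_1-\lambda_2\geq2$. Take $\lambda_0=(3,1)$, $\mu_0=(2,2)$ and $\nu_0=(2,1,1)$. Lemma \ref{weil} gives the multiplicity $2$, coming from $(2,1)$ and $(1,1)$.
\item If $\lambda=\mu=(k,k)$ with $k\geq2$, take $\lambda_0=\mu_0=\nu_0=(2,2)$. This weight occurs in $\Sym^2\mathcal V_2$. It also occurs in $\Sym^4\mathcal V_1$, since the two-dimensional irreducible character of the symmetric group $\mathfrak S_4$ is a constituent of its square.
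\end{itemize}
Finally, let $n=2$ and $\lambda=\mu=(1,1)$. By Lemma \ref{weil}, the only irreducible character occurring more than once in $(1+W)W$ is $W$, which occurs twice. So $W^2$ is multiplicity-free.
\end{proof}

\section{Tensor products of arbitrary characters}\label{transposition}

\subsection{Transposition}

Put $G=G_n$, and assume $n\geq3$ until \S\ref{proof}. Let $J$ be the antidiagonal permutation matrix and let $w^*=J\,{}^tw\,J$ for $w\in G$. This anti-involution preserves every conjugacy class. Hence an irreducible representation $V$ has a non-degenerate bilinear form with
\[
b(wv,v')=b(v,w^*v').
\]
The form is unique up to a scalar, so it is symmetric or antisymmetric. Taking adjoints therefore defines an anti-involution $A\mapsto A^*$ of $\End(V)$, compatible with $*$ on $G$. We call $A$ \emph{symmetric} if $A^*=A$ and \emph{antisymmetric} if $A^*=-A$. With $\theta(w)=(w^*)^{-1}$, we have
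\begin{equation}\label{star}
(wAw^{-1})^*=\theta(w)A^*\theta(w)^{-1}.
\end{equation}

Let $P$ be the upper triangular parabolic subgroup of type $(1,n-2,1)$, so that $P^*=P$. Its unipotent radical is $U=NN^*$. Put
\[
C=N\cap N^*=\{1+tE_{1n}\},\qquad L=\{\diag(1,w,1)\mid w\in G_{n-2}\}.
\]
For $\alpha\in\Gamma_1$, let $\widehat\alpha$ be the character $p\mapsto\alpha(p_{11}/p_{nn})$ of $P$. It is invariant under $\theta$.

Let $\rho$ be a real-valued irreducible character which occurs exactly once in $\Ind_P^G\widehat\alpha$. For an irreducible character $\chi$ afforded by $V$, let $\End(V)_\rho$ be the $\rho$-isotypic component for the action by conjugation, and put
\[
\mathcal E_\chi(\alpha,\rho)=\{A\in\End(V)_\rho\mid pAp^{-1}=\widehat\alpha(p)A\ \text{ for all }p\in P\}.
\]
This space is stable under $*$, by (\ref{star}) and the equality $\rho\circ\theta=\overline\rho=\rho$.

\begin{lemma}\label{criterion}
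Suppose that $\mathcal E_\chi(\alpha,\rho)$ contains an antisymmetric element $A\neq0$ and that $\mathcal E_\psi(\alpha^{-1},\rho)$ contains a symmetric element $B\neq0$. Then $\chi\psi$ is not multiplicity-free.
\end{lemma}

\begin{proof}
The eigenspaces of $P$ in $\rho$ for $\widehat\alpha$ and $\widehat\alpha^{-1}$ are lines. So $A$ and $B$ each generate an irreducible $G$-module with character $\rho$. These two modules are dual to each other, and the invariant pairing between them does not vanish on $A\otimes B$. Hence
\[
T=\sum_{w\in G}wAw^{-1}\otimes wBw^{-1}
\]
is a non-zero $G$-endomorphism of the tensor product. By (\ref{star}), it is antisymmetric for the product of the two forms.

If $\chi\psi$ were multiplicity-free, its $G$-endomorphisms would all come from the centre of $\C[G]$. They would then be symmetric, since $*$ preserves conjugacy classes.
\end{proof}

\subsection{Reduction to Speh and two-row characters}

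We will use repeatedly that a transvection acts non-trivially in every non-linear irreducible representation, since its conjugates generate the special linear group.

Let $V$ afford $\chi_\lambda$, and let $V_{\vartheta_i}$ be the $\vartheta_i$-eigenspace of $N$. By (\ref{zel}), as a representation of $M_{n-1}$,
\begin{equation}\label{eigen}
V_{\vartheta_{n-1}}=\bigoplus_{\nu\preceq\lambda,\ \|\nu\|\leq n-2}R_{n-1}(\nu).
\end{equation}
Restricting to $G_{n-2}$ and conjugating by a permutation matrix, we get, for $\|\mu\|=n-2$,
\begin{equation}\label{fj}
\langle V_{\vartheta_1},\chi_\mu\rangle_L=\#\{\nu\mid\nu\preceq\lambda,\ \nu\preceq\mu\}.
\end{equation}

\begin{lemma}\label{noncomm}
If $\chi_\lambda$ is not linear, Speh or two-row, then the $L$-module $V_{\vartheta_1}$ is not multiplicity-free.
\end{lemma}

\begin{proof}
Let $\nu_0$ be obtained by removing a box from every row of $\lambda$. Choose $f$ with $\lambda(f)\neq\emptyset$ and $d(f)$ minimal, and let $\nu_1$ be obtained by removing a box from every row except the first row of $\lambda(f)$. By hypothesis $\lambda$ has at least three rows, or two rows of which one has type at least $2$. So $\|\nu_1\|\leq n-2$.

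Let $\mu$ be obtained from $\nu_1$ by adding $n-2-\|\nu_1\|$ new rows of length one at $1\in\Gamma_1$. Then $\nu_0\preceq\mu$ and $\nu_1\preceq\mu$, and we conclude by (\ref{fj}).
\end{proof}

\begin{prop}\label{reduction}
Let $q\geq4$ and let $\chi,\psi$ be non-linear. If $\chi\psi$ is multiplicity-free, then each of $\chi,\psi$ is a Speh character or a two-row character.
\end{prop}

\begin{proof}
As $q\geq4$, there is $\alpha\in\Gamma_1$ with $\alpha^2\neq1$. The character $\rho=\Ind_P^G\widehat\alpha$ is irreducible, because $\alpha,1,\alpha^{-1}$ are distinct. It is also induced from $\widehat\alpha^{-1}$, so it is real-valued. By Frobenius reciprocity, every eigenvector of $P$ for $\widehat\alpha^{\pm1}$ in a $G$-module lies in the $\rho$-isotypic component.

Let $V$ be an irreducible representation, and let $e$ be the projector on the eigenspace of $C$ for $\vartheta_1|_C$. Consider the algebra
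\[
\mathcal A_V=\{A\in\End_{LU}(V)\mid A=eAe\}\cong\End_{LU}(eV).
\]
It is stable under $*$, since $e^*=e$ and $(LU)^*=LU$. The space $eV$ is the sum of the eigenspaces of $N$ for the characters extending $\vartheta_1|_C$. The group $LU$ permutes these characters transitively, and the stabilizer of $\vartheta_1$ is $LN$. By Clifford theory,
\begin{equation}\label{clifford}
\mathcal A_V\cong\End_L(V_{\vartheta_1}).
\end{equation}

Put $t_s=\diag(s,1,\dots,1)$. For $A\in\mathcal A_V$, define
\[
A_\alpha=\sum_{s\in\F_q^*}\alpha(s)^{-1}\,t_sAt_s^{-1}.
\]
The summands are supported on distinct eigenspaces of $C$, so $A\mapsto A_\alpha$ is injective. The $t_s$ represent the cosets of the normal subgroup $\F_q^*LU$ of $P$, which commutes with $A$. Hence $A_\alpha$ is an eigenvector of $P$ for $\widehat\alpha$. Finally, $\theta(t_s)=\diag(1,\dots,1,s^{-1})$ lies in the coset of $t_s$, so (\ref{star}) gives $(A_\alpha)^*=(A^*)_\alpha$.

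Suppose now that $\chi$, afforded by $V$, is neither Speh nor two-row. By Lemma \ref{noncomm} and (\ref{clifford}), $\mathcal A_V$ is not commutative. The anti-involution $*$ is therefore not the identity on it, and there is an antisymmetric $A\neq0$ in $\mathcal A_V$. Then $A_\alpha$ is a non-zero antisymmetric element of $\mathcal E_\chi(\alpha,\rho)$.

For $\psi$ the projector $e$ is non-zero, since $C$ acts non-trivially and its non-trivial characters are conjugate under $P$. So $e_{\alpha^{-1}}$ is a non-zero symmetric element of $\mathcal E_\psi(\alpha^{-1},\rho)$. By Lemma \ref{criterion}, $\chi\psi$ is not multiplicity-free.
\end{proof}

\subsection{Speh characters of type at least $3$}

We begin with a comparison of degrees.

\begin{prop}\label{degree}
Let $q\geq4$ and let $\psi$ be a Speh character of type $d\geq3$. If $\chi$ is a Speh character or a rectangular character, then $\chi\psi$ is not multiplicity-free.
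\end{prop}

\begin{proof}
We have $\prod_{i\geq1}(1-q^{-i})\geq1-q^{-1}-q^{-2}\geq\frac{11}{16}$. The degree formula \cite[IV.6]{Mac} gives
\[
\psi(1)=\prod_{1\leq i\leq n,\ d\nmid i}(q^i-1)\geq\tfrac{11}{16}\,q^{n(n-n/d)/2},\qquad
\chi_{(k,k)}(1)=\binom{2k}{k}_q-\binom{2k}{k-1}_q\geq(1-q^{-1})\,q^{k^2}.
\]
Let $d'$ be the type of $\chi$ if $\chi$ is Speh, and $d'=2$ if $\chi$ is rectangular. Since $n-n/d-n/d'$ is a positive integer,
\[
\chi(1)^2\psi(1)^2\geq\left(\tfrac{11}{16}\right)^4q^{n^2+n(n-n/d-n/d')}>\tfrac15\,q^{n^2+n}.
\]

All constituents of $\chi\psi$ have the same central character. The squares of the degrees of the irreducible characters with this central character add up to $|\PGL_n(\F_q)|<q^{n^2-1}$. Their number is at most the number of conjugacy classes of $\PGL_n(\F_q)$, which is at most $q^{n-1}+5q^{n-2}\leq\frac94q^{n-1}$ by Fulman and Guralnick \cite[Corollary 3.7]{FG}. If $\chi\psi$ were multiplicity-free, the Cauchy--Schwarz inequality would give
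\[
\chi(1)^2\psi(1)^2\leq\tfrac94\,q^{n^2+n-2}\leq\tfrac9{64}\,q^{n^2+n},
\]
a contradiction.
\end{proof}

For the remaining two-row characters we apply Lemma \ref{criterion} with $\alpha=1$. In the rest of this paragraph $n\geq4$. We have
\[
\Ind_P^G1=1+2W+\rho_1+\rho_2,\qquad\rho_1=\chi_{(n-2,2)},\quad\rho_2=\chi_{(n-2,1,1)}.
\]

Let $V$ afford $\chi=\chi_\lambda$, and let $m(\chi)$ be the dimension of the antisymmetric part of $\End_P(V)$. The lines of $W$ fixed by $P'$ and by $P'^*$ are distinct, as these two groups generate $G$. So they span the $P$-fixed vectors of $W$. It follows that $\End_P(V)\cap\End(V)_W$ is the direct sum of the traceless parts of $\End_{P'}(V)$ and $\End_{P'^*}(V)$. These are exchanged by $*$, and by (\ref{zel}) each has dimension
\[
r(\chi)=\#\{\nu\mid\nu\prec\lambda\}-1 .
\]
As scalars are symmetric, we obtain
\begin{equation}\label{count}
m(\chi)-r(\chi)=\dim\{A\in\mathcal E_\chi(1,\rho_1)\oplus\mathcal E_\chi(1,\rho_2)\mid A^*=-A\}.
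\end{equation}

To estimate $m(\chi)$, let $e_H$ denote the averaging idempotent of a subgroup $H$. The elements
\[
e_0=e_U,\qquad e_1=e_N-e_U,\qquad e_2=e_{N^*}-e_U,\qquad e_3=1-e_0-e_1-e_2
\]
are orthogonal central idempotents of $\C[P]$. With $V_i=e_iV$, we have $\End_P(V)=\bigoplus_i\End_P(V_i)$. The map $*$ exchanges the summands $i=1,2$ and preserves the other two. The spaces $V_0\oplus V_1$ and $V_0$ are the Harish-Chandra restrictions of $V$ to $G_{n-1}\times G_1$ and to $G_1\times G_{n-2}\times G_1$. By Pieri's rule, they are obtained by removing successively one or two boxes from rows of type $1$.

\begin{lemma}\label{W}
For $i=1,2$, the space $\mathcal E_W(1,\rho_i)$ is non-zero and consists of symmetric elements.
\end{lemma}

\begin{proof}
The permutation character $(1+W)^2$ on pairs of lines contains the one on flags of type $(1,1,n-2)$, which equals $\Ind_P^G1$. So $\rho_1$ and $\rho_2$ occur in $W^2$, and the two spaces are non-zero.

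The form $b$ of $W$ is symmetric. Indeed, it is the restriction of the form on the permutation module given by the symmetric relation ${}^txJy=0$ between lines, whose matrix is the invertible incidence matrix of lines and hyperplanes.

The character $W$ has degree $q+\dots+q^{n-1}$, and $V_0\oplus V_1$ and $V_0$ afford $1+\chi_{(n-2,1)}$ and $2\cdot1+\chi_{(n-3,1)}$. Hence
\[
\dim V_1=\dim V_2=q^{n-2}-1,\qquad\dim V_3=(q-1)q^{n-2}.
\]
The group $P$ permutes transitively the $q^{n-2}-1$ non-trivial characters of $N^*/C$, so $V_1$ is irreducible, and similarly $V_2$. It also permutes transitively the $(q-1)q^{n-2}$ characters of $N$ which are non-trivial on $C$. These occur in $V$, necessarily in $V_3$, so $V_3$ is irreducible too.

Thus the antisymmetric part of $\End_P(V)$ has one dimension from the exchange of $V_1$ and $V_2$, and one from the $2\times2$ matrices acting on the plane of $P$-fixed vectors. So $m(W)=2=r(W)$, and we conclude by (\ref{count}).
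\end{proof}

\begin{lemma}\label{S}
Let $\psi$ be a Speh character of type $d\geq3$. For $i=1,2$, the space $\mathcal E_\psi(1,\rho_i)$ is non-zero and consists of symmetric elements.
\end{lemma}

\begin{proof}
The product $\psi W$ is multiplicity-free by Lemma \ref{weil}. By Lemmas \ref{criterion} and \ref{W}, all elements of $\mathcal E_\psi(1,\rho_i)$ are symmetric. It remains to show that $\rho_i$ occurs in $\psi\overline\psi$.

Let $V$ afford $\psi=\chi_\lambda$, and let $Q\supseteq Q'$ be the parabolic subgroups of types $(n-2,2)$ and $(n-2,1,1)$. We have $\Ind_Q^G1=1+W+\rho_1$ and $\langle\psi\overline\psi,W\rangle=r(\psi)=0$. Hence
\[
\langle\psi\overline\psi,\rho_1\rangle=\dim\End_Q(V)-1,\qquad
\langle\psi\overline\psi,\rho_2\rangle=\dim\End_{Q'}(V)-\dim\End_Q(V).
\]
The characters of the unipotent radical of $Q$ are given by $(n-2)\times2$ matrices. Let $\nu$ be the unique element with $\nu\prec\lambda$, so that $\|\nu\|=n-d\leq n-3$.

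By (\ref{eigen}), $V_{\vartheta_{n-1}}=R_{n-1}(\nu)$, in which the unipotent radical of $M_{n-1}$ has no non-zero fixed vector. So $V$ contains a non-trivial character of the radical of $Q$ whose second column is zero. The projector on all such characters commutes with $Q'$, but not with the element of $Q$ exchanging the columns. Hence $\rho_2$ occurs.

By (\ref{fj}), the $L$-module $V_{\vartheta_1}$ has a non-linear constituent. Indeed, every constituent is non-linear if $\nu$ is not empty, and the Steinberg character occurs if $\nu$ is empty. So the subgroup $\{1+\sum_{i=2}^{n-2}t_iE_{i,n-1}\}$ of $L$ acts non-trivially on $V_{\vartheta_1}$. Hence $V$ contains a character of the radical of $Q$ whose second column is ${}^t(1,0,\dots,0)$ and whose first column is not proportional to it. Thus characters of ranks one and two both occur, $V$ is reducible under $Q$, and $\rho_1$ occurs.
\end{proof}

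\begin{prop}\label{rowspeh}
Let $\chi$ be a non-rectangular two-row character of shape $(a,k)$ with $k\geq2$, and let $\psi$ be a Speh character of type at least $3$. Then $\chi\psi$ is not multiplicity-free.
\end{prop}

\begin{proof}
Let $V$ afford $\chi$, and let the rows lie at $\alpha$ and $\beta$. Since $\chi$ is not rectangular, a box can be removed from either row or from both, so $r(\chi)=2$.

As $k\geq2$, the space $V_0\oplus V_1$ is the sum of two non-linear irreducible representations of $G_{n-1}\times G_1$. Each has a non-zero component in $V_1$. So $\dim\End_P(V_1)\geq2$, and the exchange of $V_1$ and $V_2$ contributes at least $2$ to $m(\chi)$.

Let $\chi'$ be the character of $G_{n-2}$ obtained by shortening both rows. If $\alpha\neq\beta$, then $V_0$ contains $\alpha\boxtimes\chi'\boxtimes\beta$ and $\beta\boxtimes\chi'\boxtimes\alpha$, and $*$ exchanges their isotypic projectors. If $\alpha=\beta$, then $V_0$ contains $\alpha\boxtimes\chi'\boxtimes\alpha$ twice, so $\End_P(V_0)$ is not commutative. In both cases $*$ is not the identity on $\End_P(V_0)$, and hence $m(\chi)\geq3$.

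By (\ref{count}), one of the spaces $\mathcal E_\chi(1,\rho_i)$ contains a non-zero antisymmetric element. We conclude by Lemmas \ref{S} and \ref{criterion}.
\end{proof}

\subsection{Main result}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The products in cases (1)--(4) are multiplicity-free for every $q$, by Lemma \ref{weil}, Theorem \ref{spehspeh}, Proposition \ref{rowspeh2} and Proposition \ref{rowrow} respectively.

Conversely, let $q\geq4$ and suppose that $\chi\psi$ is multiplicity-free. Each factor is a Speh or a two-row character. This is automatic for $n=2$, and is Proposition \ref{reduction} for $n\geq3$.

If both are two-row characters, we are in case (4) by Proposition \ref{rowrow}. If both are Speh characters, we are in case (2) by Proposition \ref{degree}. Otherwise we may assume that $\chi$ is a two-row character of shape $(a,k)$ and that $\psi$ is a Speh character of type $d$. If $k=1$, we are in case (1). If $k\geq2$, Propositions \ref{degree} and \ref{rowspeh} show that $d=2$, and we are in case (3) by Proposition \ref{rowspeh2}.
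\end{proof}

\subsection{Computations}

The formulas of \S\ref{typeD} hold for every $q$, and we check them on the degrees of $\GL_4(\F_2)$. There is a single orbit $f$ of cardinality $2$, and $S=S_{f,2}$ has degree $7$. Let $S'$ be the character of degree $28$ given by $(1,1)$ at $f$. Let $\sigma$ be the cuspidal character of degree $21$ attached to the elements of order $5$ of $\Gamma$.

In Theorem \ref{spehspeh} we have $\iota(\zeta)=\zeta^{-1}$, and the orbits $o_1,o_2$ are $f$ and $\{1\}$. We get
\[
S^2=1+\chi_{(2,2)}+S+\sigma,\qquad 49=1+20+7+21 .
\]
Case (iii) in the proof of Proposition \ref{rowspeh2} gives
\[
\chi_{(2,2)}\,S=S+S'+\chi_{(2,2)}+\chi_{(1,1,1,1)}+\sigma,\qquad140=7+28+20+64+21 .
\]

\end{document}
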